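# Gap forcing: a short proof by test sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins's Gap Forcing Theorem says that, after a small nontrivial forcing followed by a strategically closed one, every suitably closed embedding of the extension lifts an embedding of the ground model. We derive the whole theorem from one lemma: whether a set or class of the extension comes from the ground model is settled by its intersection with a single small set.

Lévy and Solovay [LevSol67] showed that forcing of size less than $\kappa$ cannot make $\kappa$ measurable. Hamkins [Ham99, Ham01] found that much the same holds for many long iterations, the Laver preparation among them, and for most of the familiar large cardinals. His theorem has become a standard tool, and this note gives a short, self-contained proof of it.

The original proof in [Ham01] rests on an analysis of fresh sequences. The simplest route we know in the literature is the later and more general one of [Ham03], combined with Mitchell's proof of the approximation property [Mit06] (see also [HamJoh10]). It has three stages. One establishes the approximation property for sets, then compares the ground model $V$ with its image $M$ in five lemmas, and finally passes from sets to classes by a pigeonhole argument on the generic filter.

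Here one lemma, about an arbitrary formula, gives each set or class a single *test set*, and each conclusion of the theorem is checked on that set. This removes the third stage, since definability and amenability now have the same proof. It also removes the intermediate result that $V$ and $M$ have the same small sets of ordinals, and the separate treatment of sets of ordinals in the inclusion $V\cap M[j(G)]\subseteq M$. No predicate for the ground model is needed in the forcing language.

The saving lies in this reduction; the combinatorial devices that remain are borrowed. The splitting argument in the lemma, which mixes names below incompatible conditions, is the one behind the approximation proofs just cited and goes back to [Mit72]. The alternating chain of covers and the passage to its order type come from Woodin's argument in [HamWdn00], as adapted in [Ham01, Ham03]. For small forcing, the idea that a condition deciding one small piece of a name decides all of it also appears in [HamWdn00].

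A forcing notion has a *gap* at the cardinal $\delta$ if it has the form $\mathbb P*\dot{\mathbb Q}$, where $\mathbb P$ is nontrivial, $|\mathbb P|<\delta$, and $\dot{\mathbb Q}$ is forced to be ${\le}\delta$-strategically closed. The last requirement means that, when two players take turns building a descending $(\delta+1)$-sequence of conditions, the second player, who moves at limits, has a strategy that always lets her continue. *Nontrivial* means that every condition has two incompatible extensions. (If one knows only that $\mathbb P$ has added a new set, restrict $\mathbb P$ below a condition forcing this.) An embedding $j$ is *amenable* to a model if $j\restriction X$ belongs to the model whenever $X$ does.

**Gap Forcing Theorem** (Hamkins). *Let $G$ be $V$-generic for a forcing with a gap at $\delta$. Let $j:V[G]\to M[j(G)]$ be an elementary embedding with critical point $\kappa>\delta$, whose target is contained in $V[G]$ and closed under the $\delta$-sequences of $V[G]$. Then:*

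1. *$M=V\cap M[j(G)]$, and in particular $M\subseteq V$.*
2. *If $j$ is amenable to $V[G]$, then $j\restriction V$ is amenable to $V$.*
3. *If $j$ is definable in $V[G]$ from parameters, then $j\restriction V$ is definable in $V$ from names for those parameters.*

The notation is that of [Ham99]: the target is transitive, $M=\bigcup_\alpha j(V_\alpha)$, the map $j\restriction V:V\to M$ is elementary, and $j(G)$ is $M$-generic. In (1) we do not assume that $j$ is a class of $V[G]$.

Put $\mu=|\mathbb P|$, and call a set *small* if it has size at most $\mu$. Lowering $\delta$ only weakens the hypotheses, so we take $\delta=(\mu^+)^V$. We shall use the familiar *covering* fact that every small set of ordinals in $V[G]$ is contained in a small set of $V$. Indeed, strategic closure prevents $\dot{\mathbb Q}$ from adding functions from $\mu$ to the ordinals, and a $\mathbb P$-name for such a function has at most $\mu$ possible values in all. In particular, $\delta$ remains regular in $V[G]$.

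**Test Set Lemma.** *Let $A=\{x\in V\mid V[G]\models\varphi(x,\dot z_G)\}$, for any formula $\varphi$ and name $\dot z$. There is a small set $a$ of $V$ such that, if $A\cap a\in V$, then for some $r\in G$,*
$$A=\{x\in V\mid r\Vdash\varphi(\check x,\dot z)\}.$$

We call $a$ a *test set* for $A$ over $V$. Taking $\varphi$ to be $x\in z$, we see that every set $A\in V[G]$ with $A\subseteq V$ has a test set $a$. In this case $A\cap a\in V$ implies $A\in V$, by Separation in $V$.

**Proof.** Say that a condition *decides $x$* if it decides $\varphi(\check x,\dot z)$. We show in $V$ that for densely many conditions $s$ there is a small set $a$ such that

$$\text{every } r\le s \text{ that decides all } x\in a \text{ decides all } x\in V. \tag{$*$}$$

This suffices. For take such an $s\in G$, with its set $a$. If $A\cap a=B\in V$, then some $r\le s$ in $G$ forces $\{x\in\check a\mid\varphi(x,\dot z)\}=\check B$. By $(*)$ this $r$ decides every $x$, and it decides correctly because it lies in $G$.

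Fix a condition $\langle p,\dot q\rangle$, and list $\mathbb P$ as $\{p_\xi\mid\xi<\mu\}$. We build $\mathbb P$-names for a play of the game on $\dot{\mathbb Q}$. The first player opens with $\dot q$. The second follows a fixed name for a winning strategy, and her moves are named $\dot q_\xi$ for $\xi\le\mu$. For $\xi<\mu$, the first player answers $\dot q_\xi$ as follows.

- If $\langle p_\xi,\dot q_\xi\rangle$ decides every $x$, he repeats $\dot q_\xi$.
- Otherwise, choose $x_\xi$ and two extensions $\langle p^0_\xi,\dot q^0_\xi\rangle$ and $\langle p^1_\xi,\dot q^1_\xi\rangle$ of $\langle p_\xi,\dot q_\xi\rangle$ that decide $x_\xi$ in opposite ways. We may take $p^0_\xi$ and $p^1_\xi$ to be incompatible: if they have a common extension, replace them by two incompatible conditions below it. He plays the mixed name that denotes $\dot q^i_\xi$ when $p^i_\xi$ is in the generic filter, and $\dot q_\xi$ when neither is.

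Either answer is forced to be a legal move. Let $s=\langle p,\dot q_\mu\rangle$, which extends $\langle p,\dot q\rangle$, and let $a$ be the set of chosen points $x_\xi$.

Any $r\le s$ has the form $\langle p_\xi,\dot t\rangle$ for some $\xi$, and then $r\le\langle p_\xi,\dot q_\xi\rangle$. If the first case held at $\xi$, then $r$ decides every $x$. If the second held, then $\langle p^i_\xi,\dot t\rangle$ extends both $r$ and $\langle p^i_\xi,\dot q^i_\xi\rangle$ for $i=0,1$, so $r$ does not decide the point $x_\xi\in a$. This proves $(*)$. ∎

**Proof of the Gap Forcing Theorem.** By elementarity, $j(\mathbb P)*j(\dot{\mathbb Q})$ has a gap at $\delta$ in $M$, and its first factor has size $\mu$ there. So covering and the lemma also apply to $M\subseteq M[j(G)]$. We note further:

(†) *If $\eta<\kappa$ and a bijection $e:\eta\to b$ lies in $V\cap M$, then $V$ and $M$ have the same subsets of $b$.*

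Using $e$, it is enough to check this for $b=\eta$. Any $x\subseteq\eta$ in either model lies in $V[G]$ and is fixed by $j$. Hence $x\in P(\eta)^V$ if and only if $x\in j(P(\eta)^V)=P(\eta)^M$.

*First, $M\subseteq V$.* Every set of $M$ is coded by a set of ordinals in $M$, so it suffices to consider a subset $A\in M$ of an ordinal $\lambda$. Let $a$ be a test set for $A$ over $V$.

The families $([\lambda]^{\le\mu})^V$ and $([\lambda]^{\le\mu})^M$ are sets in $V[G]$. By covering and the closure of $M[j(G)]$, each is cofinal among the small subsets of $\lambda$ in $V[G]$. So in $V[G]$ we may choose an increasing chain $\langle b_\xi\mid\xi<\delta\rangle$ with $a\cap\lambda\subseteq b_0$, drawing on the first family for even $\xi$ and on the second for odd $\xi$. Its union $b$ has size at most $\delta$, and so lies in $M[j(G)]$.

Let $W$ be either $V$ or $M$, and let $c$ be a test set for $b$ over $W$. Since $c$ is small and $\delta$ is regular, $b\cap c=b_\xi\cap c$ for all large $\xi$. Taking $\xi$ of the right parity gives $b\cap c\in W$, and therefore $b\in W$.

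Thus $b$ and its increasing enumeration lie in $V\cap M$. The order type of $b$ is below $\kappa$, because $\kappa$ is a cardinal of $V[G]$ above $\delta$. By (†), the set $A\cap b\in M$ lies in $V$. Hence $A\cap a=(A\cap b)\cap a\in V$, and so $A\in V$.

*Second, $V\cap M[j(G)]\subseteq M$.* Let $A\in V\cap M[j(G)]$. By $\in$-induction we may assume $A\subseteq M$. Let $a$ be a test set for $A$ over $M$, and take a bijection $e:\eta\to a$ in $M$ with $\eta\le\mu$. Since $M\subseteq V$, both $e$ and $A\cap a$ lie in $V$. By (†) we have $A\cap a\in M$, and so $A\in M$. This proves (1).

*Third, the restriction of $j$.* If $d$ is a small set of $V$, take a bijection $e:\eta\to d$ in $V$ with $\eta\le\mu$. Since $j(e)\in M\subseteq V$,
$$j\restriction d=j(e)\circ e^{-1}\in V.$$
Now let $A=j\restriction X$, where $X\in V$ in case (2) and $X=V$ in case (3). By (1) we have $A\subseteq V$. The lemma applies in both cases: in (2) because $A\in V[G]$, and in (3) because $A$ consists of those $x\in V$ that satisfy the formula $\varphi(x,\dot z_G)$ defining the graph of $j$. Let $a$ be a test set for $A$, and put $d=X\cap\operatorname{dom}(a)$. Then
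$$A\cap a=(j\restriction d)\cap a\in V.$$
In case (2) it follows that $j\restriction X\in V$. In case (3) it follows that $j\restriction V=\{x\in V\mid r\Vdash\varphi(\check x,\dot z)\}$ for some $r\in G$, which is a definition in $V$. ∎

The applications in [Ham99] draw on the theorem and on the Key Lemma about fresh sequences. We did not use the Key Lemma, but it follows at once for the forcings considered here. We record it together with one typical application. Both are due to Hamkins.

**Corollary 1.** *If $\operatorname{cof}^V(\theta)>\mu$, then a $\theta$-sequence $f\in V[G]$ whose proper initial segments all lie in $V$ is itself in $V$.*

**Proof.** Let $a$ be a test set for $f$. Some $\beta<\theta$ bounds $\theta\cap\operatorname{dom}(a)$, so $f\cap a=(f\restriction\beta)\cap a\in V$. ∎

**Corollary 2.** *A cardinal $\kappa>\delta$ that is measurable, or $\lambda$-supercompact, in $V[G]$ has the same property in $V$.*

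**Proof.** Let $j$ be a witnessing ultrapower embedding, taking $\lambda=\kappa$ in the measurable case. By (3), $j\restriction V:V\to M$ is definable in $V$. It has critical point $\kappa$ and sends $\kappa$ above $\lambda$. Every $\lambda$-sequence in $V$ of elements of $M$ lies in $V\cap M[j(G)]$, which is $M$ by (1). ∎

We end with a point about parameters. Like the definition obtained in [Ham03], our definition of $j\restriction V$ mentions the forcing notion and a condition $r$ as well as the name $\dot z$. Clause (3) holds even if these are not allowed as additional parameters.

**Observation 3.** *In (3), the name can be chosen so that it is the only parameter.*

**Proof.** Let $w=\langle\mathbb P*\dot{\mathbb Q},r,\dot z\rangle$. By nontriviality there is a condition $t\notin G$. The name $\dot z\cup\{\langle\check w,t\rangle\}$ has the same value under $G$ as $\dot z$. The added pair is its unique element of greatest rank, so $w$ is definable from this name, and hence so is $j\restriction V$. ∎
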